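\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\riem}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Conformal compactification of weakly ALH metrics]
{Conformal compactification of weakly asymptotically locally hyperbolic
metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gicquaud proved that a complete manifold with an essential subset, whose
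sectional curvature is $-1+O(e^{-as})$ at distance $s$, has a conformal
compactification of class $C^{0,a}$ if $0<a<1$, and of class $C^{1,\mu}$ for
all $\mu<a-1$ if $1<a<2$. We give a short proof which treats both ranges
together and also reaches the endpoint $\mu=a-1$. It rests on one div-curl
estimate in a Morrey norm, written in a radially parallel coframe.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secIntro}

A metric $g$ on the interior $M$ of a compact $(n+1)$-manifold with boundary
$\Mbar$ is \emph{conformally compact} if $\rho^2g$ extends to a metric on
$\Mbar$, where $\rho$ is positive on $M$ and vanishes to first order on the
boundary. The model is the Poincar\'e ball. If the extension is $C^2$ and
$d\rho$ has unit length along the boundary, the sectional curvature of $g$
approaches $-1$ exponentially fast in the distance $s$ to a compact set.

We are concerned with the converse. Suppose that $g$ is complete and that
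\[\sec_g=-1+O(e^{-as}).\]
Such a metric is called \emph{asymptotically locally hyperbolic} (ALH) of order
$a$. To exclude cusps and other degenerate ends, one assumes that $M$ contains
an \emph{essential subset}, that is, a compact convex domain outside which the
curvature is negative (Definition \ref{defEssential}). The question is how
regular a compactification these hypotheses provide.

Bahuaud and Marsh \cite{BM}, extending work of Anderson and Schoen \cite{AS},
used an essential subset to attach a boundary $M(\infty)$ to $M$. Bahuaud
\cite{Ba}, and then Bahuaud and Gicquaud \cite{BG}, obtained regularity of
$e^{-2s}g$ by differentiating the Riccati equation in Fermi coordinates. This
gives a $C^{0,a}$ metric for $0<a<1$ and a $C^{1,a-1}$ metric for $1<a<2$, but
it requires decay of covariant derivatives of the curvature. Without that
assumption, Hu, Qing and Shi \cite{HQS} proved two results:
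\begin{enumerate}
\item For $0<a<1$ the compactified metric is $C^{0,2a/3}$. The proof smooths
$g$ by the Ricci flow.
\item For $a>2-\frac1{n+1}$ it is $C^{1,\mu}$ for some $\mu>0$. The proof
combines the Ricci flow with harmonic coordinates on the double of $\Mbar$.
\end{enumerate}

Gicquaud \cite[Theorem 1.1]{Gi} then proved the theorem below, with
$C^{1,\mu}$ for every $\mu<a-1$ in the second case. Our purpose is to give a
simpler proof. The endpoint exponent comes with it.

\begin{theorem}\label{thmMain}
Let $(M^{n+1},g)$ be ALH of order $a\in(0,2)$, let $K\subset M$ be an essential
subset and let $s=d_g(K,\cdot)$. There is exactly one function $t$ on $M$ with
\[\Delta t=(n+1)t,\qquad t-e^s=O(e^{(1-a)s}),\]
and it is positive. For $a\neq1$, the space $\Mbar=M\cup M(\infty)$ has an
atlas, containing the smooth charts of $M$, with the following properties:
\begin{itemize}
\item if $0<a<1$, the transition maps are $C^{1,a}$ and $\gbar=t^{-2}g$ extends
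to a $C^{0,a}$ metric on $\Mbar$;
\item if $1<a<2$, the transition maps are $C^{2,a-1}$ and $\gbar=t^{-2}g$
extends to a $C^{1,a-1}$ metric on $\Mbar$.
\end{itemize}
\end{theorem}

The statement in \cite{Gi} is printed with $a>0$, but the text introducing it
and its proof are restricted to $a<2$. This restriction is necessary for the
assertion about $t$, see Remark \ref{rkRange}.

Here is the idea. With $\rho=e^{-s}$, the curvature of $\ghat=\rho^2g$ is
$O(\rho^{a-2})$. This bound lies in $L^p$ for some $p>n+1$ only if
$a>2-\frac1{n+1}$. That explains the range in \cite{HQS}, and it led Gicquaud
to do elliptic theory for $g$ instead of $\ghat$. We keep $\ghat$ and change
the norm. If $0<\gamma<1$ and $p$ is close to $1$, the $L^p$ mean of
$\rho^{\gamma-1}$ over any ball of radius $R$ is $O(R^{\gamma-1})$. By Morrey's
theorem, a function whose gradient has this growth is $C^{0,\gamma}$, with no
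loss. Let $\gamma$ be the fractional part of $a$. One integration of the
curvature shows that a radially parallel orthonormal coframe $\theta$ has
$d\theta=O(\rho^{\gamma-1})$. We prove a div-curl estimate for the components of
a $1$-form in such a coframe. Applied to the differentials of harmonic
functions, it produces charts in which $\ghat$ is $C^{0,\gamma}$. Applied to
their Hessians when $a>1$, it shows that the Christoffel symbols are
$C^{0,\gamma}$.

This replaces most of the machinery of \cite{Gi}: the harmonic radius bound, the
weighted local Sobolev spaces and their isomorphism theorem, the two integration
lemmas, the preliminary treatment of $a<1$, the Dirichlet problem at infinity,
and the iteration on the decay rate. The Ricci flow is not used either. Besides
the description of $\Mbar$ in Proposition \ref{propBM}, we quote only textbook
geometry and linear elliptic theory.

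Several ingredients come from earlier work. The use of $t$ (compare \cite{Lee})
and of the Codazzi equation for the Hessian of a harmonic function are taken
from \cite{Gi}. The curvature bound for $\ghat$ and the idea of finding harmonic
charts on the double by rescaling are in \cite{HQS}; the role of harmonic charts
in regularity questions goes back to \cite{DTK}. Bounding a connection by its
curvature in a radial gauge is standard in gauge theory \cite{Uh}, and Pinoy
\cite{Pi} uses radially parallel frames in the complex hyperbolic version of the
present problem. The boundedness of singular integrals on Morrey spaces is due
to Peetre \cite{Pe}. Finally, good charts have been built from a coframe with
controlled exterior derivative by Street and Yao \cite{SY}, for H\"older
coframes, and by Martino and Rivi\`ere \cite{MR}, for Coulomb coframes in
Lorentz spaces. Our coframe is only known to be continuous at the boundary, and
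we prove what we need directly.

Section \ref{secPrelim} contains the definitions, the estimates for the level
sets of $s$, the construction of $t$ and the div-curl estimate. The charts are
built in Section \ref{secHarm}, and Theorem \ref{thmMain} is deduced in Section
\ref{secReg}.

\section{Preliminaries}\label{secPrelim}

\subsection{Notation}
Throughout, $(M,g)$ is smooth, connected, complete and non-compact, of dimension
$m=n+1\geq2$, and $0<a<2$. Latin indices run over $0,\dots,n$, Greek indices
over $1,\dots,n$, and repeated indices are summed. We set $\Delta=\tr\hess$,
\[\riem(X,X')=[\nabla_X,\nabla_{X'}]-\nabla_{[X,X']},\qquad
(X\wedge X')Z=\langle X',Z\rangle X-\langle X,Z\rangle X'.\]

Consider a metric $dr^2+k_r$ on the product of an interval with a manifold, and
let $A=\frac12k_r^{-1}\partial_rk_r$ be the shape operator of the slices. The
whole curvature tensor is determined by the Riccati, Codazzi and Gauss
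equations: for $X,X',Z$ tangent to a slice,
\begin{equation}\label{eqGCR}
\begin{aligned}
\riem(X,\partial_r)\partial_r&=-(\partial_rA+A^2)X,\\
\riem(X,X')\partial_r&=d^\nabla\! A(X,X'):=(\nabla_XA)X'-(\nabla_{X'}A)X,\\
(\riem(X,X')Z)^\top&=\riem^{k_r}(X,X')Z-(AX\wedge AX')Z.
\end{aligned}
\end{equation}
In the second line $\nabla$ is the connection of $k_r$.

\subsection{Basic definitions}

\begin{definition}
The manifold $(M,g)$ is \emph{ALH of order $a$} if $\sec_g=-1+O(e^{-as})$, where
$s$ is the distance to a non-empty compact set. Equivalently,
$\riem(X,X')=-X\wedge X'+O(e^{-as})$ for unit vectors $X,X'$.
\end{definition}

\begin{definition}\label{defEssential}
An \emph{essential subset} is a non-empty, compact, totally convex submanifold
$K\subset M$ of codimension $0$, with smooth boundary $Y$, such that $\sec_g<0$
on $M\setminus\mathring K$.
\end{definition}

The set $M(\infty)$ consists of the unbounded unit speed geodesic rays, two rays
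being identified if they stay at bounded distance from each other.

\begin{prop}[\cite{BM}]\label{propBM}
If $K$ is essential, the outward normal exponential map is a diffeomorphism
$[0,\infty)\times Y\to M\setminus\mathring K$. Sending a point of $Y$ to its
outward normal ray is a bijection $Y\to M(\infty)$.
\end{prop}

From now on $(M,g)$, $K$ and $s$ are as in Theorem \ref{thmMain}, so that
$g=ds^2+g_s$ on $[0,\infty)\times Y$. The function $\rho=e^{-s}$ identifies
$\Mbar\setminus K$ with $[0,1)\times Y$, and $M(\infty)$ with $\{\rho=0\}$. We
put
\[h_s=e^{-2s}g_s,\qquad \ghat=\rho^2g=d\rho^2+h_{-\log\rho}.\]

\subsection{Estimates for the level sets of $s$}
Let $S=\frac12g_s^{-1}\partial_sg_s$ and
\[B=S-I=\tfrac12h_s^{-1}\partial_sh_s.\]
The bound on $B$ below is well known \cite{ST,BG,HQS}. We include a proof.

\begin{lemma}\label{lmSlices}
With norms taken for $g_s$,
\[|B|+|\partial_sB|+|d^\nabla\! B|+|\riem^{g_s}|\leq Ce^{-as}.\]
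\end{lemma}

\begin{proof}
A tangent vector $J$ of $Y$, extended independently of $s$, is a Jacobi field.
As the curvature is negative, $|J|^2$ is convex in $s$. Its derivative
$2\langle SJ,J\rangle$ is non-negative at $s=0$ because $K$ is convex. Hence
$S\geq0$ everywhere.

The Riccati equation reads $\partial_sB=-(I+S)B+O(e^{-as})$. Let $b$ be the
Hilbert--Schmidt norm of $B$ along a normal ray. The eigenvalues of $I+S=2I+B$
are at least $\max(1,2-b)$, so almost everywhere
\[b'\leq-b+Ce^{-as}\qquad\text{and}\qquad
(e^{2s}b)'\leq b\cdot e^{2s}b+Ce^{(2-a)s}.\]
The first inequality bounds $\int_0^\infty b\,ds$ uniformly on $Y$. Since $a<2$,
Gronwall's lemma applied to the second gives $b\leq Ce^{-as}$. The other three
bounds now follow from the three equations \eqref{eqGCR} for $g$, with $A=I+B$.
\end{proof}

\subsection{Construction of the conformal factor}

\begin{lemma}\label{lmT}
There is a unique function $t$ with $\Delta t=(n+1)t$ and
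$t-e^s=O(e^{(1-a)s})$. It is smooth and positive.
\end{lemma}

\begin{proof}
Let $L=-\Delta+n+1$. We first construct barriers. Given $\beta\in(-1,1)$, choose
$\delta>0$ with $c:=n+1-|\beta|(n+1+2\delta)>0$. By Lemma \ref{lmSlices} there
is $s_0>0$ such that $\Delta s=n+\tr B$ lies in $[0,n+\delta]$ for $s\geq s_0$.
Take a smooth function $f$ vanishing on $[0,s_0]$, with $0\leq f'\leq1$,
$|f''|\leq\delta$, and $f'=1$ near infinity. Then $\psi_\beta=e^{\beta f(s)}$ is
smooth on $M$, is comparable to $e^{\beta s}$, and satisfies
\[L\psi_\beta=\left(n+1-\beta^2f'^2-\beta f''-\beta f'\Delta s\right)\psi_\beta
\geq c\,\psi_\beta.\]

Let $t_0$ be a smooth function equal to $e^s$ for $s\geq1$. In that region
$Lt_0=-e^s\tr B$, so $|Lt_0|\leq C\psi_{1-a}$ on $M$. Solve $Lu_j=-Lt_0$ on
$\{s\leq j\}$ with zero boundary values. The maximum principle gives
$|u_j|\leq C\psi_{1-a}$ with $C$ independent of $j$. By interior estimates a
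subsequence converges smoothly on compact sets to some $u$, and $t=t_0+u$ is a
solution. As $t\to\infty$ at infinity, the strong maximum principle gives $t>0$.

The difference $w$ of two solutions satisfies $Lw=0$ and $w=o(\psi_\beta)$ for
$\beta\in(1-a,1)$. The maximum principle gives $|w|\leq\eps\psi_\beta$ for every
$\eps>0$, so $w=0$.
\end{proof}

\begin{rk}\label{rkRange}
The lemma is false for $a\geq2$. If $K$ is a unit ball in hyperbolic space,
uniqueness for the order $1$ forces $t=e^s+e^{-2-s}$, which rules out $a>2$. For
$a=2$, let $\tau=e^r+re^{-r}$ and consider $dr^2+f(r)^2d\phi^2$ on
$\bR\times\mathbb S^1$, where $f$ is even, $f,f''>0$, and
$f'/f=(2\tau-\tau'')/\tau'$ for large $r$. Then $f''/f=1+O(e^{-2|r|})$, the set
$K=\{|r|\leq1\}$ is essential, and $\Delta\tau=2\tau$ for large $r$. By
uniqueness $t$ depends only on $r$. For large $r$ it is therefore $\tau/e$ plus
a multiple of $\tau\int_r^\infty(f\tau^2)^{-1}=O(e^{-2r})$, and $t-e^s$ is not
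$O(e^{-s})$.
\end{rk}

\subsection{A div-curl estimate}\label{secDivCurl}
Fix $\gamma\in(0,1)$ and $p>1$ with $p(1-\gamma)<1$. Let
$\bT=\bR^m/(10\mathbb Z)^m$ be the flat torus, with coordinates $y^i\in[-5,5]$.
We write $D_R(w)$ for its balls, $D_R=D_R(0)$, and $\partial f$ for the
Euclidean gradient. Constants in estimates on $\bT$ depend only on $n$, $\gamma$
and $p$. We use the Morrey norm
\[\|f\|=\sup_{w\in\bT,\ R>0}R^{1-\gamma-m/p}\,\|f\|_{L^p(D_R(w))}.\]
The function $|y^0|^{\gamma-1}$ has finite norm, because
\[\int_{D_R(w)}|y^0|^{p(\gamma-1)}dy
\leq(2R)^n\int_{-R}^R|\tau|^{p(\gamma-1)}d\tau=CR^{m+p(\gamma-1)}.\]
In particular $\|f\|\leq C\|f\|_\infty$. H\"older's inequality gives
\begin{equation}\label{eqGrowth}
\int_{D_R(w)}|f|\leq CR^{m-1+\gamma}\|f\|.
\end{equation}
Morrey's theorem \cite[Theorem 7.19]{GT} states that if
$\int_{D_R(w)}|\partial f|\leq\Lambda R^{m-1+\gamma}$ for all balls, then the
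H\"older seminorm $[f]_\gamma$ is at most $C\Lambda$. Thus
\begin{equation}\label{eqMorrey}
[f]_\gamma\leq C\|\partial f\|.
\end{equation}

Let $\Delta_0$ be the flat Laplacian and $T=\partial_i\partial_j\Delta_0^{-1}$,
with $T=0$ on constants. By the Calder\'on--Zygmund theorem \cite{CZ}, $T$ is
bounded on $L^p(\bT)$. Off the diagonal its kernel is a second derivative of the
Green function of $\bT$, so it is $O(\operatorname{dist}^{-m})$. As in \cite{Pe},
it follows that
\begin{equation}\label{eqCZ}
\|TF\|\leq C\|F\|.
\end{equation}
Indeed, write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $D_{2R}(w)$.
Then $\|TF_1\|_{L^p}\leq CR^{\gamma-1+m/p}\|F\|$, while on $D_R(w)$, by
\eqref{eqGrowth} and since $\gamma<1$,
\[|TF_2|\leq C\sum_{l\geq1}(2^lR)^{-m}\int_{D_{2^{l+1}R}(w)}|F|
\leq CR^{\gamma-1}\|F\|.\]

\begin{definition}
A smooth coframe $\theta=(\theta^0,\dots,\theta^n)$ on $\bT$ is
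\emph{$\eps$-flat} if, in Euclidean norms,
\[|\theta^i-dy^i|\leq\eps,\qquad|d\theta^i|\leq\eps|y^0|^{\gamma-1}.\]
\end{definition}

For such a coframe, $*$, $d^*$, $\nabla$, $\Delta$ and $\riem$ refer to the
metric $\sum\theta^i\otimes\theta^i$, and $(e_i)$ is the dual frame.

\begin{lemma}[Div-curl estimate]\label{lmDivCurl}
If $\theta$ is $\eps$-flat and $\eps$ is small enough, every smooth $1$-form
$\xi=f_j\theta^j$ on $\bT$ satisfies
\[\|\partial f\|\leq C\left(\|d\xi\|+\|d^*\xi\|+\eps\|f\|_\infty\right).\]
\end{lemma}

\begin{proof}
We have
\[d\xi=df_j\wedge\theta^j+f_j\,d\theta^j,\qquad
d{*\xi}=df_j\wedge{*\theta^j}+f_j\,d{*\theta^j},\]
and $*\theta^j$ is, up to sign, the wedge product of the other $\theta^i$.
Replacing $\theta$ by $dy$ in the first term of each sum, we find that
$F_{ij}=\partial_if_j-\partial_jf_i$ and $F=\partial_if_i$ are bounded pointwise
by
\[C\left(|d\xi|+|d^*\xi|+\eps|y^0|^{\gamma-1}|f|+\eps|\partial f|\right).\]
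Since $\Delta_0f_j=\partial_iF_{ij}+\partial_jF$, the estimate \eqref{eqCZ} gives
\[\|\partial f\|\leq
C\left(\|d\xi\|+\|d^*\xi\|+\eps\|f\|_\infty+\eps\|\partial f\|\right).\]
The last term is finite because $f$ is smooth, and it can be absorbed on the
left.
\end{proof}

\section{Harmonic charts near infinity}\label{secHarm}

From now on $a\neq1$, and $\gamma$ is the fractional part of $a$.

Let $z^1,\dots,z^n$ be coordinates centered at a point $q\in Y$, and choose a
smooth $h_0$-orthonormal coframe near $q$. We work over a neighborhood $U$ of $q$
that is relatively compact in the domains of both. Starting from this coframe at
$s=0$, define $1$-forms $\vartheta^\alpha(s)$ on $U$ by the linear equation
\begin{equation}\label{eqTransport}
\partial_s\vartheta^\alpha=\vartheta^\alpha\circ B.
\end{equation}
They are $h_s$-orthonormal, since $h_s$ and
$\sum\vartheta^\alpha\otimes\vartheta^\alpha$ both solve
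$\partial_sk=k(B\cdot,\cdot)+k(\cdot,B\cdot)$. So \eqref{eqTransport} reads
$\partial_s\vartheta^\alpha=B^\alpha_\beta\vartheta^\beta$ with
$|B^\alpha_\beta|\leq Ce^{-as}$. This bound is integrable. Hence the matrix of
$\vartheta(s)$ in the basis $dz^\alpha$ and its inverse are bounded, and they
converge uniformly as $s\to\infty$. We denote the limiting continuous coframe by
$\vartheta(\infty)$. After a linear change of the $z^\alpha$, we may assume that
$\vartheta^\alpha(\infty)=dz^\alpha$ at $q$.

We call
\[\theta^0=d\rho,\qquad\theta^\alpha=\vartheta^\alpha(-\log\rho)\]
a \emph{radial coframe}. It is $\ghat$-orthonormal and continuous on
$[0,1)\times U$. Let $(e_i)$ be the dual frame, so that $e_0=\partial_\rho$. This
section proves the following.

\begin{prop}\label{propCharts}
There is a $C^1$ diffeomorphism $x=(x^0,\dots,x^n)$ from a neighborhood of
$(0,q)$ in $[0,1)\times U$ onto a half-ball $\{|x|<R,\ x^0\geq0\}$ such that:
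\begin{enumerate}[\upshape(i)]
\item $\rho/2\leq x^0\leq2\rho$, and the $x^i$ are smooth and $\ghat$-harmonic
where $\rho>0$;
\item $dx^i=P^i_j\theta^j$, where $P$ and $P^{-1}$ are $C^{0,\gamma}$ up to the
boundary;
\item if $a>1$, the functions $\hess_{\ghat}x^i(e_j,e_k)$ are $C^{0,\gamma}$ up
to the boundary.
\end{enumerate}
\end{prop}

The class $C^{0,\gamma}$ is locally invariant under $C^1$ diffeomorphisms, so it
may be read in either of the charts $x$ and $(\rho,z^\alpha)$.

\subsection{Smoothing the double}
For $|r|\leq\frac12$ and $0\leq\eta\leq\frac12$, let
\[\sigma(r)=-\tfrac12\log(r^2+\eta^2)\in(0,\infty].\]
On $[-\frac12,\frac12]\times U$ we define a metric and an orthonormal coframe by
\[\ghat_\eta=dr^2+h_{\sigma(r)},\qquad\theta_\eta^0=dr,\qquad
\theta_\eta^\alpha=\vartheta^\alpha(\sigma(r)).\]
Their coefficients are even in $r$, continuous in $(\eta,r,z)$, and smooth in
these variables where $(\eta,r)\neq(0,0)$. For $\eta=0$ and $r=\rho\geq0$ we
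recover $\ghat$ and $\theta$.

\begin{lemma}\label{lmDouble}
For $\eta>0$, with $C$ independent of $\eta$,
\[|\riem^{\ghat_\eta}|_{\ghat_\eta}\leq C|r|^{a-2},\qquad
|d\theta_\eta^i|\leq C|r|^{\gamma-1}.\]
\end{lemma}

\begin{proof}
The slices have shape operator $A=\sigma'B$, and
$|\sigma'|\leq e^\sigma$, $|\sigma''|\leq e^{2\sigma}$. Passing from $g_\sigma$
to $h_\sigma$ preserves the norms of $B$ and $\partial_sB$. It multiplies the
norm of $d^\nabla\! B$ by $e^\sigma$, and that of the intrinsic curvature by
$e^{2\sigma}$. By Lemma \ref{lmSlices}, each of
\[|A|^2,\qquad\partial_rA=\sigma''B+\sigma'^2\partial_sB,\qquad
d^\nabla\! A=\sigma'd^\nabla\! B,\qquad\riem^{h_\sigma}\]
is thus bounded by $Ce^{(2-a)\sigma}\leq C|r|^{a-2}$. The first estimate follows
from \eqref{eqGCR}.

By \eqref{eqTransport}, $\partial_r\theta_\eta^\alpha=\theta_\eta^\alpha\circ A$,
which says that $\theta_\eta$ is parallel along the $r$-lines. Its matrix
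$\omega$ of connection forms therefore satisfies $\omega(\partial_r)=0$. The
structure equation $\Omega=d\omega+\omega\wedge\omega$ for the curvature forms
gives
\[\partial_r\big(\omega(\partial_{z^\alpha})\big)
=\Omega(\partial_r,\partial_{z^\alpha})=O(|r|^{a-2})=O(|r|^{\gamma-2}).\]
At $r=\pm\frac12$, $\omega$ is bounded independently of $\eta$. Integrating from
these two slices towards $r=0$, we get $|\omega|\leq C|r|^{\gamma-1}$. Finally,
$d\theta_\eta=-\omega\wedge\theta_\eta$.
\end{proof}

\subsection{Estimates for harmonic forms on the torus}
In this subsection $\theta$ is any $\eps$-flat coframe on $\bT$, and the notation
is that of Subsection \ref{secDivCurl}. The function $d^*dy^i$ has integral zero
for the Riemannian volume. So there is a unique smooth function $u^i$ on $\bT$
with $\Delta u^i=d^*dy^i$ and $u^i(0)=0$. The form
\[\xi^i=dy^i+du^i=P^i_j\theta^j\]
is then closed and coclosed.

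\begin{lemma}\label{lmTorus}
If $\eps$ is small enough, then $\|P-I\|_{C^{0,\gamma}(\bT)}\leq C\eps$. If
moreover $|\riem|\leq|y^0|^{\gamma-1}$ on $D_2$, then
$\|\nabla\xi^i(e_j,e_k)\|_{C^{0,\gamma}(D_1)}\leq C$.
\end{lemma}

\begin{proof}
Lemma \ref{lmDivCurl} and \eqref{eqMorrey} give
$[P]_\gamma+\|\partial P\|\leq C\eps\|P\|_\infty$. Evaluating $\xi^i$ on
$\partial_j$, we have $P^i_j=\delta^i_j+\partial_ju^i+O(\eps\|P\|_\infty)$, so
the Euclidean mean of $P$ is within $C\eps\|P\|_\infty$ of $I$. Therefore
\[\|P-I\|_{C^{0,\gamma}}+\|\partial P\|\leq C\eps\|P\|_\infty.\]
For small $\eps$ this forces $\|P\|_\infty\leq C$ and proves the first claim.

Fix $i$ and let $H=\nabla\xi^i$, a symmetric trace-free tensor with components
$H_{jk}=H(e_j,e_k)$. By Koszul's formula,
$|\nabla e_k|\leq C\eps|y^0|^{\gamma-1}$. Hence
$\|H\|\leq C(\|\partial P\|+\eps\|P\|_\infty)\leq C$. The Ricci identity reads
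\[(\nabla_XH)(X',Z)-(\nabla_{X'}H)(X,Z)=-\xi^i(\riem(X,X')Z),\]
and its trace in $X,Z$ gives $|\operatorname{div}H|\leq C|\riem|$. Let $\chi$ be
a cut-off function supported in $D_2$ and equal to $1$ on $D_1$. The $1$-forms
$\zeta_k=\chi H(\cdot,e_k)=\chi H_{jk}\theta^j$ then satisfy
\[|d\zeta_k|+|d^*\zeta_k|\leq
C\left(|\chi\riem|+|H|+\eps|y^0|^{\gamma-1}|\chi H|\right).\]
We apply Lemma \ref{lmDivCurl} and \eqref{eqMorrey} a second time and obtain
\[\max_{j,k}\,[\chi H_{jk}]_\gamma\leq C\left(1+\eps\|\chi H\|_\infty\right).\]
As $\chi H$ vanishes somewhere, $\|\chi H\|_\infty$ is at most a constant times
the left-hand side. For small $\eps$ the second claim follows.
\end{proof}

\subsection{End of the proof of Proposition \ref{propCharts}}
Fix a small $\eps>0$. For $0<\eta\leq\lambda$, with $\lambda$ small, we use the
coordinates $y=\lambda^{-1}(r,z^1,\dots,z^n)$ and the coframe
$\theta'_\eta=\lambda^{-1}\theta_\eta$, which is orthonormal for
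$\lambda^{-2}\ghat_\eta$. The coefficients of $\theta_\eta$ are continuous and
form the identity matrix at $(\eta,r,z)=0$. So $|\theta'_\eta-dy|\to0$ on $D_3$
as $\lambda\to0$, uniformly in $\eta\leq\lambda$. By Lemma \ref{lmDouble}, on
$D_3$,
\[|d\theta'_\eta|\leq C\lambda^\gamma|y^0|^{\gamma-1},\qquad
|\riem^{\lambda^{-2}\ghat_\eta}|\leq C\lambda^a|y^0|^{a-2}.\]
Let $\chi$ be a radial cut-off function supported in $D_3$ and equal to $1$ on
$D_2$. We can fix $\lambda$ so small that
\[dy+\chi\,(\theta'_\eta-dy)\]
is an $\eps$-flat coframe on $\bT$ for all $\eta\in(0,\lambda]$. If $a>1$, then
$a-2=\gamma-1$, and we can also arrange the curvature hypothesis of Lemma
\ref{lmTorus}.

Let $u_\eta^i$ and $P_\eta$ be as in that lemma. On $D_2$ the functions
$x_\eta^i=y^i+u_\eta^i$ are $\ghat_\eta$-harmonic, and
$dx_\eta=P_\eta\theta'_\eta$. The reflection $y^0\mapsto-y^0$ is an isometry of
the metric on $\bT$. By the uniqueness of $u^0_\eta$, the function $x^0_\eta$ is
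odd in $y^0$.

By Lemma \ref{lmTorus} and the Arzel\`a--Ascoli theorem, $P_\eta$ converges
uniformly along a sequence $\eta\to0$ to some $P$ with
$\|P-I\|_{C^{0,\gamma}}\leq C\eps$. Since $x_\eta(0)=0$ and
$\theta'_\eta\to\theta'_0$ uniformly, $x_\eta$ converges in $C^1(D_1)$ to a map
$x$ with $dx=P\theta'_0$. Where $y^0>0$ the metrics converge smoothly on compact
sets, and by interior estimates so do the $x_\eta$. Thus $x$ is smooth and
$\ghat$-harmonic there. If $a>1$, the uniform $C^{0,\gamma}$ bound for the
components of the Hessians passes to the limit on $D_1\cap\{y^0>0\}$.

If $\eps$ was chosen small enough, $P$ and $\partial x/\partial y$ are within
$\frac12$ of $I$ in operator norm. Then $x$ is a $C^1$ diffeomorphism of the
convex set $D_1$ onto a neighborhood of $0$. As $x^0$ vanishes on $\{y^0=0\}$, we
have $\frac12\leq x^0/y^0\leq\frac32$ elsewhere. The required chart is
$\lambda x$, restricted to the preimage of a small half-ball. \qed

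\section{Regularity up to the boundary}\label{secReg}

We now prove Theorem \ref{thmMain}. The function $t$ is given by Lemma
\ref{lmT}. Our atlas consists of the smooth charts of $M$ and the charts of
Proposition \ref{propCharts}, for all $q\in Y$. Write $a=\ell+\gamma$ with
$\ell\in\{0,1\}$. In this section $\partial_i=\partial/\partial x^i$, and
H\"older regularity is meant locally, up to the boundary.

\subsection{The metric $\ghat$ and the transition maps}
Since $\partial_i=(P^{-1})^j_ie_j$, the matrix $\ghat_{ij}$ is $C^{0,\gamma}$ and
positive definite up to the boundary. If $a>1$, the Christoffel symbols
$\Gamma^i_{jk}=-\hess_{\ghat}x^i(\partial_j,\partial_k)$ of $\ghat$ are
$C^{0,\gamma}$ by (ii) and (iii). Hence so are the derivatives
$\partial_k\ghat_{ij}=\Gamma^l_{ki}\ghat_{lj}+\Gamma^l_{kj}\ghat_{il}$. In both
cases $\ghat_{ij}\in C^{\ell,\gamma}$.

Let $\tilde x$ be another boundary chart, with
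$d\tilde x=\tilde P\tilde\theta$. Both radial coframes solve
\eqref{eqTransport}, so $\tilde\theta=Q\theta$, where the matrix $Q$ is smooth on
an open subset of $Y$ and independent of $\rho$. Thus
$\partial\tilde x/\partial x=\tilde PQP^{-1}$ is $C^{0,\gamma}$. If $a>1$, then
\[\partial_j\partial_k\tilde x^i
=\hess_{\ghat}\tilde x^i(\partial_j,\partial_k)
+\Gamma^l_{jk}\partial_l\tilde x^i\]
is $C^{0,\gamma}$ as well, by (iii) for $\tilde x$. So these transition maps are
$C^{\ell+1,\gamma}$. Those involving a chart of $M$ are smooth by (i).

\subsection{The conformal factor}
Write $t=e^s(1+v)$, so that $v=O(\rho^a)$ and $\gbar=(1+v)^{-2}\ghat$. It remains
to show that $v\in C^{\ell,\gamma}$. The equation for $t$ becomes
\[\Delta v+2\partial_sv=-(1+v)\tr B=O(\rho^a).\]
We have $\Delta=\rho^2\Delta_{\ghat}-(n-1)\rho\,\partial_\rho$ and
$\partial_s=-\rho\,\partial_\rho=-\rho P^i_0\partial_i$. As the chart is
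$\ghat$-harmonic, we obtain
\[\ghat^{ij}\partial_i\partial_jv-\frac{n+1}{\rho}P^i_0\partial_iv
=O(\rho^{a-2}).\]
Let $x$ be a point of the half-ball with $|x|<R/2$ and $\delta=x^0>0$. On the
ball of radius $\delta/2$ about $x$, $\rho$ is comparable to $\delta$. So, for
$|w|<1$, the function $w\mapsto\delta^{-a}v(x+\delta w/2)$ is bounded and solves
a uniformly elliptic equation with bounded coefficients and bounded right-hand
side. These bounds, and the modulus of continuity of the leading coefficients, do
not depend on $x$. The interior $W^{2,p'}$ estimate \cite[Theorem 9.11]{GT} with
$p'>m/(1-\gamma)$ and the Sobolev embedding bound this function in
$C^{1,\gamma}(\{|w|\leq\frac12\})$.

Let $F=v$ if $\ell=0$, and $F=\partial v$ if $\ell=1$. Scaling back, we get
\[|F(x)|\leq C(x^0)^\gamma,\qquad
|F(x)-F(x')|\leq C|x-x'|^\gamma\quad\text{if }|x-x'|\leq x^0/4.\]
For two points with $x'^0\leq x^0<4|x-x'|$, the first bound gives
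\[|F(x)-F(x')|\leq2C(x^0)^\gamma\leq8C|x-x'|^\gamma.\]
Hence $F$ is $C^{0,\gamma}$ up to the boundary, and $v\in C^{\ell,\gamma}$. The
function $1+v$ is positive where $\rho>0$ and equals $1$ on $M(\infty)$.
Therefore $\gbar=(1+v)^{-2}\ghat$ extends to a $C^{\ell,\gamma}$ metric on
$\Mbar$, and Theorem \ref{thmMain} is proved. \qed

\end{document}
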